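# One construction characterizes the Ramsey-linear ordered trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner, Kravtsov and Li proved that an ordered tree $T$ is $\chi$-bounding if and only if $R_<(T,K_n)=O(n)$, if and only if each of its segments is a $z$-tree. Their proof uses five constructions, one of which rests on superlinear Davenport–Schinzel sequences. We give a short, self-contained proof that uses one random graph and one union bound. The proof also shows that $R_<(T,K_n)$ is either $O(n)$ or at least $n(\log n)^{1/12-o(1)}$, which answers a question of the same authors.

## 1. Introduction

An *ordered graph* has a linear order on its vertices, pictured from left to right. Copies must preserve the order but need not be induced. The Ramsey number $R_<(T,K_n)$ is the least $N$ such that every $T$-free ordered graph on $N$ vertices has an independent set of size $n$. An ordered tree $T$ is *$\chi$-bounding* if $T$-free ordered graphs have bounded chromatic number. All our trees have at least one edge.

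An ordered tree is *increasing* if it can be built from a single edge by repeatedly adding either a new last vertex joined to the first vertex, or a new first vertex joined to the last vertex. Its first vertex $\ell$ and last vertex $r$ are therefore adjacent. A *$z$-tree* is obtained from an increasing tree by adding a set $A$ of leaves to the left of $\ell$, all joined to $r$, and a set $B$ of leaves to the right of $r$, all joined to $\ell$. The sets $A$ and $B$ may be empty.

An edge $pq$ *jumps over* $v$ if $p<v<q$. An *interval cut vertex* is a vertex, neither first nor last, over which no edge jumps. These vertices split an ordered tree into *segments*, with consecutive segments sharing one cut vertex. Each segment, viewed as an induced subgraph, is a tree without interval cut vertices.

**Theorem 1** (Gishboliner, Kravtsov and Li [3, Theorem 1.5]). *For an ordered tree $T$, the following are equivalent.*

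1. *$T$ is $\chi$-bounding.*
2. *$R_<(T,K_n)=O(n)$.*
3. *Every segment of $T$ is a $z$-tree.*

### Previous work

Axenovich, Rollin and Ueckerdt [1] initiated the study of $\chi$-bounding ordered graphs and settled the non-crossing case. Füredi, Kostochka, Mubayi and Verstraëte [2] showed that the $z$-trees are exactly the ordered trees with a linear extremal function. According to [3], Briański, Davies, Galewski and Walczak independently obtained $1\Leftrightarrow3$ in unpublished work.

To my knowledge, [3] contains the only previous proof of the hard implication $2\Rightarrow3$. It uses a structure theorem from [2] to reduce to six ordered paths. It treats these with five constructions, each requiring its own estimate of the independence number.

| Path | Construction in [3] | Order of the lower bound in [3] |
|---|---|---|
| $F_1=\{12,34,14\}$, $F_2=\{12,23,14\}$ | weighted graph on triples | $n\log n$ |
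| $F_3=\{13,24,14\}$ | random twisted hypercube | $n\log n/\log\log n$ |
| $F_4=\{12,13,24\}$ | ternary recursion | $n\log n$ |
| $R=\{13,23,14,25\}$ | randomized Tutte graph | $n\log n/(\log\log n)^2$ |
| $Q=\{13,23,24,15\}$ | sampled Davenport–Schinzel sequence | $n\sqrt{\alpha_{\rm Ack}(n)}$ |

Here $\alpha_{\rm Ack}$ is the inverse Ackermann function. The last row depends on the Hart–Sharir theorem [4] that Davenport–Schinzel sequences of order 3 can have superlinear length.

### What is new

We replace all five constructions by one non-recursive random graph. Each of the six paths is avoided by one of four dictionary orders on its vertices. We also replace the structure theorem of [2] by a direct argument that grows the tree from a shortest edge. No result from the cited papers is assumed.

The simpler proof gives a stronger conclusion.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. If some segment of an ordered tree $T$ is not a $z$-tree, then for all sufficiently large $n$,*
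$$R_<(T,K_n)\ \ge\ c\,n\left(\frac{\log n}{\log\log n}\right)^{1/12}.$$

The best previous bound valid for all such trees was $\Omega\big(n\sqrt{\alpha_{\rm Ack}(n)}\big)$. Problem 8.2 of [3] asks whether some ordered tree satisfies $\omega(n)\le R_<(T,K_n)\le n(\log n)^{o(1)}$, and suggests $Q$ as a candidate. Theorems 1 and 2 show that there is no such tree. For the five paths other than $Q$, the individual bounds in [3] remain stronger than ours.

**Credit for ideas.** Our graph is closely related to a graph used by Tomon [5, Section 3] for box intersection graphs. His vertices are pairs $(x,i)$ with $x$ a grid point, and for $i<j$ he joins $(x,i)$ to $(y,j)$ whenever $y$ arises from $x$ by increasing coordinate $j$. We use a separate coordinate for each pair $i<j$ and keep only one random edge on each grid line.

The idea of ordering one graph in several ways appears in [3], and our argument for order 1 below is the hypercube argument of [2, 3]. Lemma 3 and Step 1 of Lemma 4 follow Claims 5.4 and 5.5 of [3]. The easy implication $3\Rightarrow1$ uses the edge-deletion and gluing arguments of [1, 2].

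## 2. The obstructions

We write paths by listing their vertices in the order of traversal.

- An *inward path* is a path $a\,u\,v\,b$ with $u<a<v$ and $u<b<v$.
- An *outward path* is a path with at least three edges whose two ends lie both to the right, or both to the left, of all its inner vertices.
- A *short outward path* is a path $a\,u\,w\,v\,b$ with $u<v\le w$, $w<a$ and $w<b$. When $v=w$, this means the three-edge path $a\,u\,w\,b$.

The inward paths are $F_1$ and $F_3$. The short outward paths are $F_2,F_4,Q$ and $R$.

**Lemma 3.** *Every outward path contains a short outward path or the mirror image of one.*

*Proof.* Take a minimal outward subpath. By symmetry, assume its ends are on the right, and let $w$ be its rightmost inner vertex. Each of the two subpaths from $w$ to an end has both its ends to the right of its inner vertices. By minimality, each has at most two edges. So the path is short. ∎

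**Lemma 4.** *An ordered tree $T$ with no interval cut vertex, no inward path and no outward path is a $z$-tree.*

*Proof.* **Step 1: no vertex has neighbours on both sides.** Suppose $v$ does. It is not an interval cut vertex, so some edge jumps over it. Take a shortest path $v\,p_1\cdots p_s\,q$ whose last edge jumps over $v$. Then $s\ge1$, and $p_1,\dots,p_s$ all lie on one side of $v$, say the left, while $q>v$. Let $w$ be a right neighbour of $v$. Since $T$ has no cycle, $w\ne q$. Thus $w\,v\,p_1\cdots p_s\,q$ is an outward path, a contradiction.

**Step 2: grow an increasing tree.** Call an increasing subtree $S$, with first vertex $\ell$ and last vertex $r$, *good* if every edge of $T$ with exactly one end in $S$ has the form
$$ra\ \text{ with } a<\ell,\qquad\text{or}\qquad \ell b\ \text{ with } b>r.$$
By Step 1, an edge with the fewest vertices between its ends is good. Let $S$ be a largest good subtree, and let $A$ and $B$ be the sets of vertices $a$ and $b$ that occur above. We claim:

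$(*)$ If $b\in B$ has a neighbour $c\neq\ell$, then $c<\ell$.

Indeed, $c<b$ by Step 1, and $\ell<c<b$ would make $r\,\ell\,b\,c$ an inward path.

Suppose $A=\varnothing$ and $B\ne\varnothing$. Adding the leftmost vertex of $B$ to $S$ gives an increasing tree, which is good by $(*)$. This contradicts the choice of $S$. By symmetry, $A$ and $B$ are therefore both empty or both nonempty. If both are empty, then $T=S$ and we are done.

Otherwise, fix $a\in A$. If some $b\in B$ had a neighbour $c\ne\ell$, then $c\neq a$ because $T$ has no cycle, and $a\,r\,\ell\,b\,c$ would be an outward path by $(*)$. So every vertex of $B$ is a leaf, and by symmetry so is every vertex of $A$. As $T$ is connected, it consists of $S$ and these leaves. Hence it is a $z$-tree. ∎

## 3. The graph

Fix an integer $t\ge2$, and put $k=4t^2$ and $m=k^3$. Let $X$ be the set of $m\times m$ matrices with entries in $[k]=\{1,\dots,k\}$. The graph $G$ has vertex set $X\times[m]$, of size $N=m|X|$. We call $i$ the *level* of the vertex $(x,i)$.

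For $1\le i<j\le m$, an *$ij$-line* is a set of $k$ matrices that agree everywhere except in entry $(j,i)$, that is, in row $j$ and column $i$. For fixed $i<j$, these lines partition $X$.

> **Edges.** Independently for each $i<j$ and each $ij$-line, choose a uniformly random pair of distinct matrices on the line. Name them $x,y$ so that $x_{ji}<y_{ji}$, and join $(x,i)$ to $(y,j)$.

Every outcome has the following two properties.

- **(G1)** Each edge joins vertices $(x,i)$ and $(y,j)$ with $i<j$, where $y$ arises from $x$ by increasing entry $(j,i)$. In particular, $x$ and $y$ have the same first $j-1$ rows.
- **(G2)** No vertex has two neighbours on the same level.

**Lemma 5.** *Some outcome has independence number less than $N/t$.*

*Proof.* Fix a set $S$ of at least $N/t$ vertices. For $x\in X$, let $d(x)$ be the number of levels $i$ with $(x,i)\in S$. The average of $d(x)$ is at least $m/t\ge2$. For an $ij$-line $L$, let $s_L$ be the number of $x\in L$ such that both $(x,i)$ and $(x,j)$ lie in $S$. Summing over all lines and using convexity,
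$$\sum_L s_L=\sum_{x\in X}\binom{d(x)}2\ \ge\ |X|\,\frac{m^2}{4t^2}=\frac{Nm}{k}.$$
There are $\binom m2|X|/k\le Nm/(2k)$ lines, and $\binom s2\ge s-1$ for every integer $s\ge0$. Therefore
$$\sum_L\binom{s_L}2\ \ge\ \frac{Nm}{2k}=\frac{Nk^2}{2}\ \ge\ N\binom k2 .$$
The edge chosen for $L$ lies inside $S$ with probability at least $\binom{s_L}2/\binom k2$. The choices are independent, so
$$\Pr(S\text{ is independent})\ \le\ \exp\left(-\sum_L\binom{s_L}2\Big/\binom k2\right)\ \le\ e^{-N}.$$
There are at most $2^N$ sets $S$, and $2^Ne^{-N}<1$. ∎

## 4. Four orders

Read each matrix row by row as a word, and let $x[i]$ be the word formed by the first $i$ rows of $x$. Compare words as in a dictionary: a proper prefix comes before its extensions, and otherwise the first differing letter decides.

We give each vertex a word, called its *key*, and sort the vertices by their keys, breaking ties arbitrarily.

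| Order | Key of $(x,i)$ | Letters, from first to last |
|---|---|---|
| 1 | $x[m]$ | $1,2,\dots,k$ |
| 2 | $x[i]$ | $1,2,\dots,k$ |
| 3 | $x[i-1]$ | $1,2,\dots,k$ |
| 4 | $x[i-1]$ | $k,\dots,2,1$ |

By (G1), in all four orders the left end of each edge is the end of lower level. In order 1 this holds because an entry increases. In the other orders it holds because the key of the lower end is a proper prefix of the key of the higher end.

**Lemma 6.** *The following hold for every outcome $G$.*

*(a) In order 1, every inward path $a\,u\,v\,b$ has $a<b$.*

*(b) In order 2, every inward path $a\,u\,v\,b$ has $b<a$.*

*(c) In order 3, every short outward path $a\,u\,w\,v\,b$ has $a<b$. In order 4, every such path has $b<a$.*

*Consequently, if $P$ is an inward path, a short outward path, or a mirror image of one, then $G$ has a $P$-free ordering.*

*Proof.* For (a) and (b), write $u=(x,i)$ and $v=(y,j)$, where $i<j$.

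**(a)** The words $x$ and $y$ agree before position $(j,i)$. Since $a$ and $b$ lie between $u$ and $v$, their keys begin with this common prefix too. By (G2), neither $ua$ nor $vb$ joins levels $i$ and $j$, so neither edge changes entry $(j,i)$. Thus this entry is $x_{ji}$ for $a$ and $y_{ji}>x_{ji}$ for $b$. Hence $a<b$.

**(b)** Let $h$ be the level of $a$. Then $h>i$ because $a>u$, and $h\ne j$ by (G2). Suppose $h<j$. The key of $v$ then begins with $y[h]=x[h]$, while the key of $a$ is $x[h]$ with one letter increased. This gives $a>v$, a contradiction.

So $h>j$, and by (G1) the key of $a$ properly extends $x[j-1]$. On the other hand, $b$ is a neighbour of $v$ of lower level, so its key is a prefix of $y[j-1]=x[j-1]$. Hence $b<a$.

**(c)** In orders 3 and 4, (G1) shows that the keys of a vertex $(x,i)$ and of all its neighbours are prefixes of $x$. These vertices have distinct levels by (G1) and (G2). So *any vertex together with its neighbours is sorted by level*.

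Write $u=(x,h)$, $v=(y,i)$ and $w=(z,j)$. Applying the observation at $w$ gives $h<i\le j$. Applying it at $u$ and at $v$, and using $w<a$ and $w<b$, shows that $a$ and $b$ have levels greater than $j$. Thus the key of $a$ begins with $x[j]$, and the key of $b$ begins with $y[j]$.

Now $x$ is $z$ with entry $(j,h)$ decreased. The matrix $y$ is $z$ itself if $v=w$, and is otherwise $z$ with the later entry $(j,i)$ decreased. So $x[j]$ and $y[j]$ first differ at position $(j,h)$, where $x_{jh}<y_{jh}$. This gives $a<b$ in order 3 and $b<a$ in order 4.

For the final statement, choose the order that forces the two ends of $P$ into the wrong relative position. For a mirror image, reverse that vertex order. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Apply Lemmas 4 and 3 to a segment that is not a $z$-tree. They show that $T$ contains a path $P$ as in Lemma 6. By Lemmas 5 and 6, for each $t\ge2$ there is a $P$-free ordered graph on $N$ vertices with independence number less than $N/t$, where
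$$\log N=(k^6+3)\log k=O(t^{12}\log t).$$
Given a large $n$, put $t=\lfloor c_0(\log n/\log\log n)^{1/12}\rfloor$, with the absolute constant $c_0>0$ small enough that $N\le n$. Place $\lfloor nt/N\rfloor$ disjoint copies of the graph one after another. The result has no independent set of size $n$. It is $P$-free because $P$ is connected, and hence it is $T$-free. Therefore
$$R_<(T,K_n)>\lfloor nt/N\rfloor\, N\ge n(t-1).\qquad∎$$

*Proof of Theorem 1.* The implication $1\Rightarrow2$ follows by taking a largest colour class, and Theorem 2 gives $2\Rightarrow3$. It remains to prove $3\Rightarrow1$.

First let $T$ be a $z$-tree with $e$ edges. We show by induction on $e$ that a $T$-free ordered graph $H$ has at most $(e-1)|V(H)|$ edges. This is clear for $e=1$.

For $e>1$, write $T$ as an increasing tree $S$ together with leaf sets $A$ and $B$, not both empty. (If $T$ is increasing, undo its last step.) At each vertex of $H$, mark the edges to its $|A|$ leftmost left neighbours and to its $|B|$ rightmost right neighbours. If there are too few neighbours on a side, mark all edges on that side.

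Suppose the unmarked edges contain a copy of $S$, with first vertex $\ell$ and last vertex $r$. The edge $\ell r$ is unmarked, so $r$ has at least $|A|$ neighbours to the left of $\ell$, and $\ell$ has at least $|B|$ neighbours to the right of $r$. This gives a copy of $T$, a contradiction. By induction, at most $(e-|A|-|B|-1)|V(H)|$ edges are unmarked. At most $(|A|+|B|)|V(H)|$ edges are marked, which proves the bound.

The bound applies to every subgraph of $H$, so $H$ is $(2e-2)$-degenerate and hence $(2e-1)$-colourable. Thus every $z$-tree is $\chi$-bounding.

Finally, suppose an interval cut vertex splits $T$ into $\chi$-bounding trees $T_1$ on the left and $T_2$ on the right. In a $T$-free ordered graph $H$, let $U$ be the set of last vertices of copies of $T_1$. Then $H-U$ is $T_1$-free. Also, $H[U]$ is $T_2$-free, since a copy of $T_2$ starting in $U$ would extend to a copy of $T$. So $\chi(H)\le\chi(H-U)+\chi(H[U])$ is bounded. Induction on the number of segments completes the proof. ∎
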